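\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\be}{\mathbf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vth}{\vartheta}
\newcommand{\ti}{\tilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Mat}{{\rm Mat}(N,\mC)}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

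\begin{document}

\begin{center}
{\LARGE Commuting elliptic spin van Diejen operators}

\vspace{3mm}

{\LARGE from associative Yang-Baxter equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We construct $n$ commuting difference operators in $n$ variables with coefficients in $\Mat^{\otimes n}$, for all $n$ and $N$. They are built from the Baxter-Belavin $R$-matrix and two elliptic $K$-matrices, depend on nine couplings, and for $N=1$ become the integrals of the elliptic van Diejen model. Commutativity is derived from the ${\rm BC}_n$ associative Yang-Baxter equations with parameters, which yield braid relations for $R$-matrix valued Cherednik operators. The same argument, applied to the Shibukawa-Ueno operator, proves that the Klabbers-Lamers spin Ruijsenaars operators with Felder's dynamical $R$-matrix commute. We also show that the classical limit of the spin van Diejen operators is scalar, and obtain commuting charges for an open $q$-deformed long-range XYZ chain.
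\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec1}

\paragraph{Ruijsenaars operators and $R$-matrices.}
Consider $n$ particles with positions $x_1,\dots,x_n$, each carrying a spin. Let $S_i$ be the shift $x_i\mapsto x_i+\eta$, let $s_{ij}$ exchange $x_i$ and $x_j$, and put $f(x)=\phi(\hbar,x)$, where $\phi$ is the Kronecker function (\ref{a1}). Suppose that the spin operators $\check R_i(x)$ are such that
\begin{equation}\label{i1}
\sigma_i=s_{i,i+1}\check R_i(x_i-x_{i+1})\,,\qquad i=1,\dots,n-1\,,
\end{equation}
define a representation $w\mapsto\sigma_w$ of the symmetric group $\fS_n$. The spin Ruijsenaars operators are
\begin{equation}\label{i2}
D_k=\sum_{w\in\fS_n/(\fS_k\times\fS_{n-k})}\sigma_w\Big(\prod_{i\le k<j}f(x_i-x_j)\Big)S_1\cdots S_k\,\sigma_w^{-1}\,,\qquad k=1,\dots,n\,.
\end{equation}
For $\check R_i=1$ their commutativity is the theorem of S. Ruijsenaars \cite{Ruij}. The trigonometric spin case is treated in \cite{LPS}. For the elliptic Baxter-Belavin $R$-matrix \cite{BB}, commutativity was proved by M. Matushko and A. Zotov \cite{MZ1}.

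R. Klabbers and J. Lamers \cite{KL1} introduced (\ref{i2}) with Felder's dynamical $R$-matrix \cite{Fel} and announced that these operators commute. In \cite{KL2} they showed that this property implies integrability of the $q$-deformed Inozemtsev chain. Both papers defer the proof of commutativity, and we have not found one in the literature.

\paragraph{The van Diejen model and $K$-matrices.}
The ${\rm BC}_n$ counterpart of the scalar operator $D_1$ is the Hamiltonian of J.F. van Diejen \cite{vD}. It has nine couplings: $\hbar$ and four constants in each of the functions
\begin{equation}\label{i3}
g(x)={\rm const}\,\frac{\prod_{a=0}^3\vth(x+\varepsilon_a)}{\vth(2x)}\,,\qquad
g'(x)={\rm const}\,\frac{\prod_{a=0}^3\vth(x+\varepsilon'_a)}{\vth(2x)}\,.
\end{equation}
Primes label the second boundary; except in $\vth'(0)$ they are not derivatives. Y. Komori and K. Hikami \cite{KH} proved that the model is integrable, using the elliptic operators of I. Cherednik \cite{Cher}. To our knowledge, no extension of this model to elliptic $R$-matrices, in the sense of (\ref{i2}), has been available.

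For the non-relativistic ${\rm BC}_n$ system, M. Matushko, A. Mostovskii and A. Zotov \cite{MMZ} obtained an $R$-matrix valued Lax pair. Their main tool is a version with parameters of An. Kirillov's quadratic relations of type ${\rm B}$ \cite{Kir}. It supplements the associative Yang-Baxter equation (AYBE) \cite{FK,Pol} with a four-term relation between $R$- and $K$-matrices, see (\ref{four}) below. Solutions for ${\rm GL}_N$ were given in \cite{MMZ2}.

In type ${\rm A}$, O. Chalykh and M. Matushko \cite{ChM} used the AYBE to construct $R$-matrix Dunkl operators. They announce a relativistic version in type ${\rm A}$ and a ${\rm BC}_n$ version of their Calogero-Moser construction. They also note that Felder's $R$-matrix does not satisfy the AYBE, and ask for an extension of the method to more general $R$-matrices.

\paragraph{Purpose of the paper.}
We apply the four-term relation to difference operators. The results are as follows.
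\begin{itemize}
\item For all $n$ and $N$ there are $n$ commuting, algebraically independent difference operators $H_1,\dots,H_n$ with coefficients in $\Mat^{\otimes n}$ which generalize the van Diejen model with all nine couplings (Theorem \ref{main} and Proposition \ref{matrix}).
\item The operators (\ref{i2}) with Felder's ${\rm gl}_N$ $R$-matrix commute for all $n$ and $N$ (Theorem \ref{face}).
\item All coefficients of the $H_k$ become scalar at $\eta=0$ (Theorem \ref{classical}). Freezing then gives commuting charges of an open long-range chain, a ${\rm BC}_n$ analogue of the chain of \cite{MZ2} (Corollary \ref{chain}).
\end{itemize}

Several ingredients are borrowed. The products along reduced words, and the special value of their spectral parameter, come from the scalar theory \cite{Cher,KH}, see also \cite{Ch1}. Replacing a Kronecker function by an $R$-matrix in front of a reflection is the idea of \cite{ChM}. Our contributions are the noncommutative braid relations (Proposition \ref{braid}), the resulting operators with their explicit form and classical limit, and the application to the dynamical case. The notation is collected after Section \ref{sec7}.

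\section{Associative Yang-Baxter equations and braid relations}\label{sec2}

This Section lists the required properties of $R$ and $K$ and converts them into braid relations. Sections \ref{sec2} and \ref{sec3} use only these properties.

\subsection{$R$-matrix and $K$-matrix identities}

Let $W$ be the group of signed permutations of $x_1,\dots,x_n$. It is generated by the $s_{ij}$ and the sign changes $t_i$. Suppose that $W$ also acts on a spin space, with $s_{ij}$ and $t_i$ represented by $P_{ij}$ and $J_i$. A hat denotes the simultaneous action:
$$
\hat s_{ij}=s_{ij}P_{ij}\,,\qquad \hat t_i=t_iJ_i\,.
$$
Shifts of the variables do not act on spins. If $w$ is a signed permutation composed with a shift, then $\hat w$ is $w$ times the spin operator of its linear part $\bar w$.

Let $\mA$ be an algebra of spin operators depending meromorphically on $x_1,\dots,x_n$, stable under $W$ and under shifts. It contains the scalar functions as central elements, the operators $P_{ij}$, $J_i$, and operators $R^z_{ij}(x_i-x_j)$, $K^z_i(x_i)$. We assume that conjugation by $P_{ij}$ permutes the lower indices, and that operators with disjoint sets of lower indices commute. Put
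$$
\ti R^z_{ij}(x)=J_jR^z_{ij}(x)J_j\,,\qquad x_\pm=x_1\pm x_2\,.
$$
Our $K$ is denoted by $\ti K$ in \cite{MMZ}. We call the pair $(R,K)$ {\it admissible} if it has the following properties.
\begin{itemize}
\item Symmetries:
\begin{gather}
R^z_{12}(x)=-R^{-z}_{21}(-x)=J_1J_2R^z_{21}(x)J_1J_2\,,\qquad J_1K^z_1(x)J_1=-K_1^{-z}(-x)\,,\label{skew}\\
[R^z_{12}(x_-),\ti R^w_{12}(x_+)]=0\,.\label{comm}
\end{gather}
\item Unitarity, with a scalar function $c(z)$, nonzero constants $\nu_a$ and the half-periods $\om_a$:
\begin{equation}\label{unit}
R^z_{21}(-x)R^z_{12}(x)=\wp(z)-\wp(x)\,,\qquad
J_1K^z_1(-x)J_1K^z_1(x)=c(z)-\sum_{a=0}^3\nu_a^2\wp(x+\om_a)\,.
\end{equation}
\item The AYBE, with $R_{ij}=R_{ij}(x_i-x_j)$:
\begin{equation}\label{aybe}
R^z_{12}R^w_{23}=R^w_{13}R^{z-w}_{12}+R^{w-z}_{23}R^z_{13}\,.
\end{equation}
\item The four-term relation of \cite{MMZ}, with $\ti R_{12}=\ti R_{12}(x_+)$ and $K_i=K_i(x_i)$:
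\begin{equation}\label{four}
R_{12}^{w+z}K_2^w=K_1^wR_{12}^{z-w}+\ti R_{12}^{w-z}K_1^z+K_2^{-z}\ti R_{12}^{w+z}\,.
\end{equation}
\item The reflection equation with two independent Planck constants:
\begin{equation}\label{re}
R^z_{12}K_1^w\ti R^z_{12}K_2^w=K_2^w\ti R^z_{12}K_1^wR^z_{12}\,.
\end{equation}
\end{itemize}
Three consequences of (\ref{skew}) will be used repeatedly:
\begin{equation}\label{skew2}
\ti R^z_{12}(x)=\ti R^z_{21}(x)\,,\qquad J_1\ti R^z_{12}(x)J_1=R^z_{21}(x)\,,\qquad J_1R^z_{12}(-x)J_1=-\ti R^{-z}_{12}(x)\,.
\end{equation}

Let $\Gamma=\mZ+\tau\mZ$. A vector $\la\in\mC^n$ is {\it regular} if none of the numbers $\la_i\pm\la_j$ $(i\ne j)$ and $2\la_i$ lies in $\Gamma$. We assume that $R^z$ is defined for $z\notin\Gamma$ and $K^z$ for $2z\notin\Gamma$.

\subsection{Quadratic relations}

For regular $\la$ define
\begin{equation}\label{ry}
r_{ij}=\hat s_{ij}R_{ij}^{\la_i-\la_j}(x_i-x_j)\,,\qquad
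\ti r_{ij}=\hat s_{ij}\hat t_i\hat t_j\ti R_{ij}^{\la_i+\la_j}(x_i+x_j)\,,\qquad
y_i=\hat t_iK_i^{\la_i}(x_i)\,.
\end{equation}
The group does not act on $\la$ here. We abbreviate $r=r_{12}$ and $\ti r=\ti r_{12}$.

\begin{lemma}\label{quad}
For an admissible pair we have $r_{ij}=-r_{ji}$, $r\ti r=\ti rr$, $y_1y_2=y_2y_1$, and
\begin{gather}
r_{ij}^2=\wp(\la_i-\la_j)-\wp(x_i-x_j)\,,\qquad y_i^2=c(\la_i)-\sum_a\nu_a^2\wp(x_i+\om_a)\,,\label{q1}\\
r_{23}r_{12}=r_{13}r_{23}+r_{12}r_{13}\,,\qquad r_{12}r_{23}=r_{23}r_{13}+r_{13}r_{12}\,,\label{q2}\\
y_2r=ry_1+y_1\ti r+\ti ry_2\,,\qquad ry_2=y_1r+\ti ry_1+y_2\ti r\,,\label{q3}\\
(ry_2)^2=(y_2r)^2\,.\label{q4}
\end{gather}
\end{lemma}
\begin{proof}
In each product move the group elements to the left. The first three claims and (\ref{q1}) follow from (\ref{skew})--(\ref{unit}). With $\hat w=\hat s_{23}\hat s_{12}=\hat s_{13}\hat s_{23}=\hat s_{12}\hat s_{13}$ and $\la_{ij}=\la_i-\la_j$ we find
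$$
r_{13}r_{23}=\hat wR_{12}^{\la_{13}}R_{23}^{\la_{23}}\,,\qquad
r_{23}r_{12}=\hat wR_{13}^{\la_{23}}R_{12}^{\la_{12}}\,,\qquad
r_{12}r_{13}=-\hat wR_{23}^{-\la_{12}}R_{13}^{\la_{13}}\,.
$$
So the first relation in (\ref{q2}) is (\ref{aybe}). The second follows by exchanging the labels $1$ and $3$. Next, by (\ref{skew}) and (\ref{skew2}),
\begin{align*}
\ti ry_2&=\hat s_{12}\hat t_1R_{12}^{\la_1+\la_2}K_2^{\la_2}\,,&
y_2r&=\hat s_{12}\hat t_1K_1^{\la_2}R_{12}^{\la_1-\la_2}\,,\\
ry_1&=-\hat s_{12}\hat t_1\ti R_{12}^{\la_2-\la_1}K_1^{\la_1}\,,&
y_1\ti r&=-\hat s_{12}\hat t_1K_2^{-\la_1}\ti R_{12}^{\la_1+\la_2}\,.
\end{align*}
Thus the first relation in (\ref{q3}) is (\ref{four}) with $z=\la_1$, $w=\la_2$. Conjugation by $\hat s_{12}$ together with $\la_1\leftrightarrow\la_2$ acts as $r\mapsto-r$, $\ti r\mapsto\ti r$, $y_1\leftrightarrow y_2$, and gives the second. Finally, the two sides of (\ref{q4}) are $\hat t_1\hat t_2$ times the two sides of (\ref{re}) with $z=\la_1-\la_2$, $w=\la_2$.
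\end{proof}

\subsection{Braid relations}

For a scalar function write $\nm{f(x)}=f(x)f(-x)$.

\begin{proposition}\label{braid}
Let $f,g$ be meromorphic functions such that $\nm{f(x)}+\wp(x)$ and $\nm{g(x)}+\sum_a\nu_a^2\wp(x+\om_a)$ are constant. Put $f_{ij}=f(x_i-x_j)$, $f_\pm=f(x_\pm)$, $g_i=g(x_i)$. Then
\begin{gather}
(f_{12}+r_{12})(f_{13}+r_{13})(f_{23}+r_{23})=(f_{23}+r_{23})(f_{13}+r_{13})(f_{12}+r_{12})\,,\label{bA}\\
(f_-+r)(g_1+y_1)(f_++\ti r)(g_2+y_2)=(g_2+y_2)(f_++\ti r)(g_1+y_1)(f_-+r)\,.\label{bB}
\end{gather}
\end{proposition}
\begin{proof}
Expand the products and move the scalar functions to the left. The left side of (\ref{bA}) minus the right side is
\begin{align*}
&f_{12}(r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12})+f_{23}(r_{12}r_{23}-r_{23}r_{13}-r_{13}r_{12})\\
&\quad+r_{12}r_{13}r_{23}-r_{23}r_{13}r_{12}+(\nm{f_{12}}-\nm{f_{23}})r_{13}\,.
\end{align*}
The first line vanishes by (\ref{q2}). Expanding $r_{12}r_{23}r_{12}$ by each of the two relations (\ref{q2}), and then using (\ref{q1}), gives
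$$
r_{12}r_{13}r_{23}-r_{23}r_{13}r_{12}=r_{13}r_{12}^2-r_{12}^2r_{13}=(\nm{f_{23}}-\nm{f_{12}})r_{13}\,.
$$
This proves (\ref{bA}). For (\ref{bB}) the difference is
\begin{align*}
&f_-g_1(ry_1+y_1\ti r+\ti ry_2-y_2r)+f_+g_2(ry_2-y_1r-\ti ry_1-y_2\ti r)+\nm{g_2}[r,\ti r]+\nm{f_-}[y_1,y_2]\\
&\quad+g_2\Big(ry_1\ti r+r\ti ry_2-\ti ry_1r-y_2\ti rr+(\nm{f_-}-\nm{f_+})y_1\Big)\\
&\quad+f_-\Big(ry_1y_2+y_1\ti ry_2-y_2y_1r-y_2\ti ry_1+(\nm{g_1}-\nm{g_2})\ti r\Big)\\
&\quad+ry_1\ti ry_2-y_2\ti ry_1r\,.
\end{align*}
The first line vanishes by Lemma \ref{quad}. Expanding $ry_2r$ and $y_2ry_2$ in two ways by (\ref{q3}), we get
\begin{align*}
ry_1\ti r+r\ti ry_2-\ti ry_1r-y_2\ti rr&=y_1r^2-r^2y_1=(\nm{f_+}-\nm{f_-})y_1\,,\\
ry_1y_2+y_1\ti ry_2-y_2y_1r-y_2\ti ry_1&=y_2^2\ti r-\ti ry_2^2=(\nm{g_2}-\nm{g_1})\ti r\,.
\end{align*}
Hence the second and third lines vanish. Finally, (\ref{q3}) and (\ref{q4}) give
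$$
0=r(y_2r)y_2-y_2(ry_2)r=[r^2,y_1y_2]+[r\ti r,y_2^2]+ry_1\ti ry_2-y_2\ti ry_1r\,.
$$
Both commutators are zero, because $y_1y_2$ and $r\ti r$ act on the variables as $t_1t_2$, which fixes the scalar functions $r^2$ and $y_2^2$. So the fourth line vanishes too.
\end{proof}

\section{$R$-matrix valued generalization of van Diejen operators}\label{sec3}

We first define the operators and state the main theorem. The remaining subsections contain its proof.

\subsection{The operators}

Let $(R,K)$ and $(R,K')$ be admissible pairs with the same $R$ and with constants $\nu_a$ and $\nu'_a$. Choose $\hbar\notin\Gamma$ and $\kappa$ such that the vector
\begin{equation}\label{rho}
\rho=(\rho_1,\dots,\rho_n)\,,\qquad\rho_i=\kappa+(n-i)\hbar\,,
\end{equation}
is regular. From now on $f(x)=\phi(\hbar,x)$, and $g,g'$ are functions of the form (\ref{i3}) with
\begin{equation}\label{gg}
\nm{g(x)}=c(\kappa)-\sum_a\nu_a^2\wp(x+\om_a)\,,\qquad
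\nm{g'(x)}=c'-\sum_a{\nu'_a}^2\wp(x+\om_a)\,,
\end{equation}
where $c'$ is an arbitrary constant. Such functions exist: each right side is an even elliptic function of order eight, and we take its zeros for $\pm\varepsilon_a$ or $\pm\varepsilon'_a$.

Put $\al_i=x_i-x_{i+1}$, $s_i=s_{i,i+1}$, $f_i=f$ for $1\le i<n$, and $\al_n=x_n$, $s_n=t_n$, $f_n=g$. The number $z_i=\al_i(\rho)$ equals $\hbar$ for $i<n$ and $\kappa$ for $i=n$. Define
\begin{equation}\label{sig}
\sr_i(z)=\hat s_iR^z_{i,i+1}(\al_i)\quad(i<n)\,,\qquad \sr_n(z)=\hat s_nK^z_n(\al_n)\,,\qquad
\sigma_i=\sr_i(z_i)\,f_i(\al_i)^{-1}\,.
\end{equation}

\begin{lemma}\label{rep}
The map $s_i\mapsto\sigma_i$ extends to a representation $w\mapsto\sigma_w$ of $W$.
\end{lemma}
\begin{proof}
We have $\sigma_i^2=1$ by (\ref{q1}), (\ref{gg}) and (\ref{a2}). In each braid relation the scalar factors, moved to the right, agree on the two sides. So it suffices to check these relations for the $\sr_i(z_i)$. Distant generators commute, and the relation of length four is (\ref{q4}). By (\ref{q1}) and (\ref{q2}),
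$$
r_{12}(r_{23}r_{12})-(r_{23}r_{12})r_{23}=r_{12}^2r_{13}-r_{13}r_{23}^2=\big(\wp(\la_{12})-\wp(\la_{23})\big)r_{13}\,,
$$
which vanishes for $\la=\rho$.
\end{proof}

Write $S^m=S_1^{m_1}\cdots S_n^{m_n}$ and $\widetilde W=W\ltimes\mZ^n$. Let $\mD=\mA\rtimes\widetilde W$, and let $\mD_0=\bigoplus_m\mA S^m$ be the subalgebra of difference operators. Each $\sigma_w$ is $w$ times an invertible element of $\mA$, so $\mD=\bigoplus_{w\in W}\mD_0\sigma_w$. Define the projection
\begin{equation}\label{pr}
\pr\Big(\sum_{w\in W}L_w\sigma_w\Big)=\sum_{w\in W}L_w\,,\qquad L_w\in\mD_0\,.
\end{equation}
It describes the action of an operator on functions fixed by all $\sigma_w$.

Let $\varpi_k=e_1+\dots+e_k\in\mZ^n$ for $0\le k\le n$. Its stabilizer $W_k\subset W$ is generated by the $s_i$ with $1\le i\le n$, $i\ne k$. Let $\ti r_{ij}$ and $y'_i$ be the operators (\ref{ry}) for $(R,K')$ and $\la=\rho$. Put
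\begin{gather}
A_k=\prod_{i\le k}g(x_i)\prod_{i<j\le k}f(x_i+x_j)\prod_{i\le k<j}f(x_i-x_j)f(x_i+x_j)\,,\label{A}\\
G_{ij}=f(x_i+x_j)+\ti r_{ij}\,,\qquad C_i=G_{ik}G_{i,k-1}\cdots G_{i,i+1}\big(g'(x_i)+y'_i\big)\,,\label{C}\\
Z_k=S^{\varpi_k/2}\,C_kC_{k-1}\cdots C_1\,S^{\varpi_k/2}\,.\label{Z}
\end{gather}
For a signed permutation $u$ of the first $k$ variables,
\begin{equation}\label{half}
S^{\varpi_k/2}\,u\,S^{\varpi_k/2}=S^mu\,,\qquad m=\tfrac12(\varpi_k+u\varpi_k)\in\{0,1\}^k\times\{0\}^{n-k}\,,
\end{equation}
so $Z_k\in\mD$. The {\it spin van Diejen operators} are
\begin{equation}\label{H}
H_k=\pr\Big(\sum_{w\in W/W_k}\sigma_wA_kZ_k\Big)=\sum_{m\in\mZ^n}H_{k,m}(x)S^m\,,\qquad k=1,\dots,n\,,
\end{equation}
and we set $H_0=1$. Denote by $U_k=H_{k,0}$ the term without shifts. Let $U_k^{[j]}$ be the same term for the system consisting of the particles $j+1,\dots,n$ only.

\begin{theorem}\label{main}
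The operators (\ref{H}) do not depend on the choice of coset representatives. They are algebraically independent, commute with all $\sigma_w$, and
\begin{equation}\label{HH}
[H_k,H_l]=0\,,\qquad k,l=1,\dots,n\,.
\end{equation}
They have the form
\begin{gather}
H_k=\sum_{j=0}^k\ \sum_{w\in W/W_j}\sigma_w\,V_j\,U_{k-j}^{[j]}\,S_1\cdots S_j\,\sigma_w^{-1}\,,\label{Hk}\\
V_j=A_j\prod_{i\le j}g'(x_i+\tfrac\eta2)\prod_{i<l\le j}f(x_i+x_l+\eta)\,.\notag
\end{gather}
In particular,
\begin{equation}\label{H1}
H_1=\sum_{w\in W/W_1}\sigma_w(V_1S_1+B)\sigma_w^{-1}\,,\qquad B=M(-x_1)\,J_1{K'_1}^{\rho_1}(x_1-\tfrac\eta2)\,,
\end{equation}
where
\begin{equation}\label{M}
M(x_1)=R^\hbar_{21}(x_1+x_2)\cdots R^\hbar_{n1}(x_1+x_n)\,J_1K_1^\kappa(x_1)\,R^\hbar_{1n}(x_1-x_n)\cdots R^\hbar_{12}(x_1-x_2)\,.
\end{equation}
\end{theorem}

For example, let $n=1$, $\mathsf k=JK^\kappa$ and $\mathsf k'=J{K'}^\kappa$. Then
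$$
H_1=g(x)g'(x+\tfrac\eta2)\,S+\frac{g'(\frac\eta2-x)}{g(x-\eta)}\,\mathsf k(-x)\mathsf k(x-\eta)\,S^{-1}
+\mathsf k(-x)\mathsf k'(x-\tfrac\eta2)+\mathsf k'(-x-\tfrac\eta2)\mathsf k(x)\,.
$$

\subsection{$R$-matrix valued Cherednik operators}

We use standard facts on Coxeter groups, see \cite{BjB}. Let $s_0$ be the reflection $x_1\mapsto\eta-x_1$, and let $\al_0=\frac\eta2-x_1$. Then $s_0,\dots,s_n$ are Coxeter generators of $\widetilde W$. The affine roots are the functions $\pm x_i\pm x_j+l\eta$ $(i\neq j)$ and $\pm x_i+l\eta/2$, where $l\in\mZ$ and $\eta$ is treated as an indeterminate. We write $\bar\beta$ for the linear part of a root $\beta$.

For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$ enumerate the set $\Inv(w)$ of positive roots that $w^{-1}$ makes negative. Call $m\in\mZ^n$ dominant if $m_1\ge\dots\ge m_n\ge0$. For dominant $m$, the set $\Inv(S^m)$ consists of the roots $\al+d\eta$, where $\al$ is a positive root of $W$ and $0\le d<\al(m)$. In particular, the length of $S^m$ is additive on dominant vectors.

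Complete (\ref{sig}) by $f_0=g'$ and $\sr_0(z)=\hat s_0J_1{K'_1}^z(\al_0)J_1$. The symmetries (\ref{skew}), (\ref{skew2}) give the following covariance rule. Suppose that a signed permutation composed with a shift, $w$, takes $\al_i$ to $x_j-x_l$, $x_j+x_l$ or $x_j$. Then $\hat w\sr_i(z)\hat w^{-1}$ is respectively $r_{jl}$, $\ti r_{jl}$ or $y_j$, with Planck constant $z$. For $i=0$ one gets $y'_j$ in place of $y_j$.

For regular $\la$ and a reduced word define
\begin{equation}\label{Phi}
\Phi_i(z)=\big(f_i(\al_i)+\sr_i(z)\big)\hat s_i\,,\qquad
\Phi_w(\la)=\Phi_{i_1}\big(\bar\beta_1(\la)\big)\cdots\Phi_{i_l}\big(\bar\beta_l(\la)\big)\,.
\end{equation}

\begin{lemma}\label{word}
The element $\Phi_w(\la)$ does not depend on the reduced word. If the lengths of $u$ and $v$ add up to the length of $uv$, then
\begin{equation}\label{coc}
\Phi_{uv}(\la)=\Phi_u(\la)\,\Phi_v(\bar u^{-1}\la)\,.
\end{equation}
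\end{lemma}
\begin{proof}
For concatenated words (\ref{coc}) holds by definition. Any two reduced words for $w$ are connected by braid moves. Hence it is enough to compare the two sides of a single braid relation, for all regular $\la$. If $|i-j|>1$, then $\Phi_i$ and $\Phi_j$ involve different particles and commute.

In the other cases move the right-hand factors $\hat s_i$ in (\ref{Phi}) to the end of the product. For the pair $s_i,s_{i+1}$ with $1\le i\le n-2$ we obtain (\ref{bA}), and for $s_{n-1},s_n$ we obtain (\ref{bB}). The map $\pi:x_i\mapsto\frac\eta2-x_{n+1-i}$ takes $\al_i$ to $\al_{n-i}$. Conjugation by $\hat\pi$ turns the relation for $s_{n-1},s_n$, written with $K',g'$, into the relation for $s_1,s_0$.
\end{proof}

\begin{lemma}\label{inv}
Let $1\le i,j\le n$ and suppose that $\al_i(\la)=z_i$.

{\rm (a)} If $\al_i\in\Inv(w)$, then $(\sigma_i-1)\Phi_w(\la)=0$.

{\rm (b)} If $w\al_j=\al_i$, then $(\sigma_i-1)\Phi_w(\la)\in\mD\,(\sigma_j-1)$.
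\end{lemma}
\begin{proof}
By (\ref{skew}) we have $\hat s_i\sr_i(-z)\hat s_i=-\sr_i(z)$. Therefore
\begin{equation}\label{special}
\Phi_i(z_i)=(1+\sigma_i)f_i(\al_i)\hat s_i\,,\qquad
\Phi_i(-z_i)=\hat s_if_i(-\al_i)(1-\sigma_i)\,.
\end{equation}
In case (a), $w$ has a reduced word beginning with $s_i$, and the first formula applies. In case (b), $z_i=z_j$ and the element $s_iw=ws_j$ is longer than $w$. Applying (\ref{coc}) to both factorizations at the point $s_i\la$ gives
$$
\Phi_i(-z_i)\Phi_w(\la)=\Phi_w(s_i\la)\Phi_j(-z_j)\,.
$$
Now use the second formula in (\ref{special}).
\end{proof}

\subsection{Proof of commutativity}

For dominant $m$ put $Y^m=\Phi_{S^m}(\rho)$. Shifts have trivial linear part, so (\ref{coc}) gives $Y^mY^{m'}=Y^{m+m'}$. Thus these operators commute.

Let $I_k$ be the left ideal of $\mD$ generated by the $\sigma_i-1$ with $1\le i\le n$, $i\ne k$. Then $I_0=\ker\pr$. For each $i\geq1$, either $\al_i\in\Inv(S^m)$ or $S^m\al_i=\al_i$. Hence $I_0Y^m\subset I_0$ by Lemma \ref{inv}, and
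$$
\pr(Y^mY^{m'})=\pr\big(\pr(Y^m)\,Y^{m'}\big)=\pr(Y^m)\pr(Y^{m'})\,.
$$
So the difference operators $L=\pr(Y^m)$ commute with each other. Moreover, $\sigma_iL\sigma_i^{-1}-L$ lies in $\mD_0$ and is congruent to $(\sigma_i-1)Y^m\equiv0$ modulo $I_0$. It is therefore zero.

It remains to prove that $\pr(Y^{\varpi_k})=H_k$. Write $S^{\varpi_k}=uv$, where $u$ and $v$ fix $x_{k+1},\dots,x_n$ and
$$
u(x_i)=-x_{k+1-i}\,,\qquad v(x_i)=\eta-x_{k+1-i}\qquad(i\le k)\,.
$$
The set $\Inv(u)$ consists of the positive roots $\al$ of $W$ with $\al(\varpi_k)>0$. These are exactly the arguments in (\ref{A}). Further,
$$
v=s_0\,(s_1s_0)\cdots(s_{k-1}\cdots s_1s_0)\,.
$$
The roots $\beta_j$ belonging to the $l$-th bracket are $\eta-x_1-x_l,\dots,\eta-x_{l-1}-x_l$ and $\frac\eta2-x_l$. With $i=k+1-l$, their images under $u$ are
\begin{equation}\label{roots}
x_i+x_k+\eta\,,\quad x_i+x_{k-1}+\eta\,,\quad\dots\,,\quad x_i+x_{i+1}+\eta\,,\quad x_i+\tfrac\eta2\,.
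\end{equation}
Together with $\Inv(u)$ they list $\Inv(S^{\varpi_k})$ without repetitions. So this word is reduced, and the lengths of $u$ and $v$ add. The covariance rule and (\ref{roots}) give $\hat u\Phi_v(u\rho)=Z_k$. Since $u^2=1$, we get
$$
Y^{\varpi_k}=XZ_k\,,\qquad X=\Phi_u(\rho)\hat u\in\mA\rtimes W\,.
$$

Put $i^*=k-i$ for $1\le i<k$ and $i^*=i$ for $i>k$. Then $u\al_{i^*}=\al_i$, $v\al_i=\al_{i^*}$ and $\hat u\sigma_{i^*}\hat u=\sigma_i$. Also $\al_k\in\Inv(u)$. Lemma \ref{inv} now gives
\begin{equation}\label{XZ}
(\sigma_i-1)X\in I_k\quad(1\le i\le n)\,,\qquad I_kZ_k\subset I_k\,.
\end{equation}
The classes of $\sigma_w$, $w\in W/W_k$, form a basis of $\mD/I_k$ over $\mD_0$. Write $X\equiv\sum_wX_w\sigma_w$ with $X_w\in\mA$. The first part of (\ref{XZ}) says that the class of $X$ is $W$-invariant. Hence $X_w=\sigma_wX_1\sigma_w^{-1}$, that is, $X\equiv\sum_w\sigma_wX_1$ modulo $I_k$, for any choice of representatives.

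Each $\Phi_i(z)$ is $f_i(\al_i)\hat s_i$ plus an element of $\mA$. Therefore $\Phi_u(\rho)$ is $A_k\hat u$ plus terms in $\mA w$ with $w$ shorter than $u$. The element $u$ is the shortest in $W_ku$, because $\Inv(u)$ contains no $\al_i$ with $i\neq k$. So $A_k$ is the only term of $X$ supported on $W_k$, and $X_1=A_k$. By the second part of (\ref{XZ}),
$$
Y^{\varpi_k}\equiv\sum_{w\in W/W_k}\sigma_wA_kZ_k\pmod{I_k}\,.
$$
Since $I_k\subset I_0$, this proves $\pr(Y^{\varpi_k})=H_k$, and hence (\ref{HH}).

\subsection{Proof of the explicit formulae}

By (\ref{half}), $H_{k,m}=0$ unless $m\in W\varpi_j$ for some $j\le k$. We compute the coefficients with $m_1=1$. Objects belonging to the system of particles $2,\dots,n$ are marked by a circle.

A coset $wW_k$ contributes to these coefficients only if $(w\varpi_k)_1=1$. Such cosets have representatives in $W^\circ$, and they correspond bijectively to $W^\circ/W^\circ_{k-1}$. Since $W^\circ$ does not change $m_1$, we need the part of $Z_k$ with $m_1=1$.

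Expand $C_1$ and take a term containing at least one reflection. If its leftmost reflection comes from $\ti r_{1j}$, the remaining ones fix $x_j$. Otherwise its only reflection is $t_1$. In both cases the product of the reflections takes $\varpi_k$ to a vector with first coordinate $-1$. The factors $C_2,\dots,C_k$ do not involve the first particle, so $m_1=0$ in (\ref{half}). Thus only the scalar term $g'(x_1)\prod_{j=2}^kf(x_1+x_j)$ of $C_1$ contributes.

Move this scalar to the left. In a term with shift $(1,m)$, $m=(m_2,\dots,m_n)$, it produces $g'(x_1+\frac\eta2)$ and one factor for each $2\le j\le k$. This factor is $f(x_1+x_j+\eta)$ if $m_j=1$, and $f(x_1-x_j)$ if $m_j=0$. After multiplication by $A_k/A^\circ_{k-1}$ we obtain
$$
\Psi_m=g(x_1)g'(x_1+\tfrac\eta2)\prod_{j\geq2,\ m_j=0}f(x_1-x_j)f(x_1+x_j)\prod_{j\geq2,\ m_j\ne0}f(x_1+m_jx_j)f(x_1+m_jx_j+\eta)\,.
$$
The remaining factors form the corresponding term of $A^\circ_{k-1}Z^\circ_{k-1}S_1$. Since $\sigma_w\Psi_m=\Psi_{wm}\sigma_w$ for $w\in W^\circ$, summation over $w$ gives
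\begin{equation}\label{rec}
H_{k,(1,m)}=\Psi_m\,H^\circ_{k-1,m}\,.
\end{equation}
Iterating, we get $H_{k,\varpi_j}=V_jU^{[j]}_{k-j}$. Formula (\ref{Hk}) follows from $[H_k,\sigma_w]=0$. In the lexicographic order, the leading term of $\prod_kH_k^{d_k}$ is a nonzero scalar function times $S^{\sum_kd_k\varpi_k}$. This proves algebraic independence.

For $k=1$ we have $Z_1=g'(x_1+\frac\eta2)S_1+y_*$ with $y_*=\hat t_1{K'_1}^{\rho_1}(x_1-\frac\eta2)$. Write $\sr_i=\sr_i(z_i)$. From $t_1=s_1\cdots s_n\cdots s_1$ and (\ref{skew2}) we find
\begin{equation}\label{cyc}
\sigma_{t_1}A_1=\sr_1\cdots\sr_n\cdots\sr_1=t_1M(x_1)\,,\qquad
B=\sigma_{t_1}A_1y_*=\sr_1\cdots\sr_n\cdots\sr_1\,y_*\,.
\end{equation}
The element $t_1$ commutes with $W_1$, so $w\mapsto wt_1$ permutes $W/W_1$. Also, $A_1y_*$ commutes with $\sigma_w$ for $w\in W_1$. Hence $\pr\sum_w\sigma_wA_1y_*=\sum_w\sigma_wB\sigma_w^{-1}$. This gives (\ref{H1}) and completes the proof of Theorem \ref{main}.

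\begin{corollary}\label{typeA}
Under the assumptions of Theorem \ref{main}, the operators (\ref{i2}) with $\check R_i(x)=P_{i,i+1}R^\hbar_{i,i+1}(x)/f(x)$ commute.
\end{corollary}
\begin{proof}
Give $S^m$ the degree $\sum_im_i$. The top degree parts of the $H_k$ commute. For $H_k$ this part consists of the terms of (\ref{Hk}) with $j=k$ and $w\in\fS_n$. The operators
$$
\ti S_i=g(x_i)g'(x_i+\tfrac\eta2)\prod_{j\ne i}f(x_i+x_j)\,S_i
$$
commute with each other. So $S_i\mapsto\ti S_i$ defines an automorphism of $\mD_0$ that fixes $\mA$ and commutes with conjugation by $\sigma_w$, $w\in\fS_n$. It takes $D_k$ to the top degree part of $H_k$.
\end{proof}

\section{Representation via the Baxter-Belavin $R$-matrix}\label{sec4}

In this Section the spin space is $(\mC^N)^{\otimes n}$, and $\mA$ consists of all meromorphic functions with values in $\Mat^{\otimes n}$. Write $\be(z)=e^{2\pi\imath z}$ and $\ga=\ga_1+\ga_2\tau$ for $\ga\in\Gamma$. In a basis $b_k$, $k\in\mZ/N\mZ$, of $\mC^N$ put
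$$
Qb_k=\be(k/N)b_k\,,\quad\Lambda b_k=b_{k-1}\,,\quad Jb_k=b_{-k}\,,\quad
T_\ga=\zeta^{\ga_1\ga_2}Q^{\ga_1}\Lambda^{\ga_2}\,,\quad\zeta=-e^{\pi\imath/N}\,.
$$
Then $T_\ga T_\delta=\zeta^{\ga_2\delta_1-\ga_1\delta_2}T_{\ga+\delta}$ and $JT_\ga J=T_{-\ga}=T_\ga^{-1}$. The $R$-matrix is
\begin{equation}\label{BB}
R^z_{12}(x)=\frac1N\sum_{\ga\in\Gamma/N\Gamma}\varphi^z_\ga(x)\,T_\ga\otimes T_\ga^{-1}\,,\qquad
\varphi^z_\ga(x)=\be\Big(\frac{\ga_2x}N\Big)\phi\Big(x,\frac{z+\ga}N\Big)\,.
\end{equation}
We use the following known properties \cite{Pol,LOZ,MZ1}. This matrix satisfies the first equalities in (\ref{skew}) and (\ref{unit}), and the AYBE (\ref{aybe}). Its poles in $x$ are simple and lie in $\Gamma$, and its residue at $x=0$ is the permutation $P_{12}$.

Say that $A\in\mA$ has {\it weight $z$ in $x_j$} if
\begin{equation}\label{weight}
A(x+\ga e_j)=\be(-\ga_2z/N)\,(T_\ga)_j^{-1}A(x)(T_\ga)_j\qquad\text{for all }\ga\in\Gamma\,.
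\end{equation}
Weights add under multiplication, and conjugation by $\hat t_j$ reverses the weight in $x_j$. By (\ref{BB}), $R^z_{ij}(x_i-x_j)$ has weight $z$ in $x_i$ and $-z$ in $x_j$. The matrix $\ti R^z_{ij}(x_i+x_j)$ has weight $z$ in both variables.

Let $\nu_0,\dots,\nu_3$ be nonzero, and put $\nu(\ga)=\nu_a$ for $\ga\in2\om_a+2\Gamma$. Define
\begin{equation}\label{K}
K_1^z(x)=\sum_{\ga\in\{0,1,1+\tau,\tau\}}\nu(\ga)\,\be(-\ga_2z/N)\,\tr_2\Big(R^{2z}_{12}(x-\tfrac\ga2)\,(JT_\ga)_2\Big)\,.
\end{equation}
This matrix has weight $2z$, and its poles are simple and lie in $\frac12\Gamma$. Since $T_\delta T_\ga T_\delta=T_{\ga+2\delta}$,
\begin{equation}\label{resK}
\res_{x=\ga/2}K^z(x)=\nu(\ga)\,\be(-\ga_2z/N)\,JT_\ga\qquad\text{for all }\ga\in\Gamma\,.
\end{equation}
Elliptic $K$-matrices were found in \cite{IK} for $N=2$ and in \cite{KH2} for all $N$. The four-term relation for them is due to \cite{MMZ,MMZ2}. We verify the identities directly for (\ref{K}), since we need this normalization and the form (\ref{re}) of the reflection equation.

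\begin{lemma}\label{liou}
Let $A$ be entire in $x_j$ and of weight $z$ in $x_j$. If $z\notin\Gamma$, then $A=0$. If $z=0$, then $A$ is independent of $x_j$ and acts trivially on the $j$-th spin.
\end{lemma}
\begin{proof}
Write $A=\sum_{\ga\in\Gamma/N\Gamma}(T_\ga)_jA_\ga$. The function $\be(-\ga_2x_j/N)A_\ga$ is $1$-periodic in $x_j$, and the shift by $\tau$ multiplies it by $\be(-(z+\ga)/N)$. Its Fourier expansion shows that it vanishes unless $z+\ga\in N\Gamma$. For $z=\ga=0$ it is constant.
\end{proof}

\begin{lemma}\label{pole}
Let $J_1\mathsf k(x_1)$ and $J_1\mathsf k'(x_1)$ have weight $2z$ in $x_1$. Suppose that $\mathsf k$ and $\mathsf k'$ have simple poles at $x_1=\ga/2$ with residues $\mu T$ and $\mu'T$, where $T=\be(-\ga_2z/N)(T_\ga)_1$ and $\mu,\mu'$ are scalar. Then near this point
$$
\mathsf k(-x_1)\mathsf k'(x_1)+\mathsf k'(-x_1)\mathsf k(x_1)=-\frac{2\mu\mu'}{(x_1-\ga/2)^2}+O(1)\,.
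$$
\end{lemma}
\begin{proof}
The weight condition gives $\mathsf k(x_1+\ga)=T\mathsf k(x_1)T$. Write $\mathsf k(\frac\ga2+\epsilon)=TF(\epsilon)$ with $F(\epsilon)=\mu/\epsilon+O(1)$. Then $\mathsf k(-\frac\ga2-\epsilon)=F(-\epsilon)T^{-1}$, and likewise for $\mathsf k'$. The sum equals $F(-\epsilon)F'(\epsilon)+F'(-\epsilon)F(\epsilon)$, in which the terms of order $1/\epsilon$ cancel.
\end{proof}

\begin{proposition}\label{matrix}
The pair (\ref{BB}), (\ref{K}) is admissible for every $N\ge1$.
\end{proposition}
\begin{proof}
The equality $J_1J_2R_{21}J_1J_2=R_{12}$ follows from $JT_\ga J=T_\ga^{-1}$. Relation (\ref{comm}) holds because $T_\ga\otimes T_\ga^{-1}$ commutes with $T_\delta\otimes T_\delta$. The matrix $K^z(x)+JK^{-z}(-x)J$ has weight $2z$ and is entire by (\ref{resK}), so it vanishes. By Lemma \ref{pole}, $JK^z(-x)JK^z(x)+\sum_a\nu_a^2\wp(x+\om_a)$ is entire. It has weight zero, so it is a scalar $c(z)$.

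All terms of (\ref{four}) have weight $z+w$ in $x_1$, and both sides of (\ref{re}) have weight $2z+2w$. By Lemma \ref{liou} it suffices, for generic $z,w,x_2$, to compare the residues at the simple poles $x_1=\pm x_2$ and $x_1=\om=\ga/2$.

{\it The pole $x_1=x_2$.} For (\ref{four}) we need $P_{12}K_2=K_1P_{12}$, which is clear. For (\ref{re}) we also use $\ti R_{12}=\ti R_{21}$.

{\it The pole $x_1=-x_2$.} The residue of $\ti R_{12}$ is $\ti P=J_1J_2P_{12}$. By (\ref{skew}), $\ti PK^z_1(-x_2)=-K_2^{-z}(x_2)\ti P$, which settles (\ref{four}). By (\ref{unit}), $K^w_1(-x_2)\ti PK^w_2(x_2)$ and $K^w_2(x_2)\ti PK^w_1(-x_2)$ are the same scalar multiple of $\ti P$. Since $\ti P$ commutes with $R_{12}$, this settles (\ref{re}).

{\it The pole $x_1=\om$.} By (\ref{weight}) and (\ref{skew2}),
$$
\ti R_{12}^{w-z}(\om+x_2)(JT_\ga)_1=-\be(-\ga_2(w-z)/N)\,(JT_\ga)_1R_{12}^{z-w}(\om-x_2)\,,
$$
so the two residues in (\ref{four}) cancel. Put $\chi=\be(-\ga_2z/N)(\wp(z)-\wp(x_2+\om))$. Quasi-periodicity and unitarity give
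\begin{equation}\label{chi}
\begin{aligned}
R^z_{21}(\om+x_2)(T_\ga)_1R^z_{12}(\om-x_2)&=\chi\,(T_\ga)_1\,,\\
R^z_{12}(\om-x_2)(T_\ga)_1^{-1}R^z_{21}(\om+x_2)&=\chi\,(T_\ga)_1^{-1}\,.
\end{aligned}
\end{equation}
By (\ref{skew2}), the residue of each side of (\ref{re}) is therefore $\chi K_2^w\res_{x_1=\om}K_1^w$.
\end{proof}

Thus Theorem \ref{main} applies to (\ref{BB}) and two matrices (\ref{K}) with constants $\nu$ and $\nu'$. Corollary \ref{typeA} recovers the commutativity theorem of \cite{MZ1}.

\paragraph{The nine couplings.}
Generic functions (\ref{i3}) determine, through (\ref{gg}), the constants $\nu_a^2$, ${\nu'_a}^2$, $c'$ and the required value of $c(\kappa)$. We check that this value is attained. From (\ref{K}) we get $K^{z+N\ga}(x)=\be(-2\ga_2x)K^z(x)$, so $c(z)$ is elliptic with respect to $N\Gamma$. Near $z=0$,
$$
K^z(x)=\frac1{2z}\sum_a\nu_a\tr(JT_{2\om_a})+O(1)\,.
$$
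Since $\tr J\ne0$, the sum is nonzero for at least one sign of $\nu_0$. Then $c(z)$ has a pole and takes every value. If $j\hbar\notin\Gamma$ for $0<j<n$, regularity of $\rho$ excludes only finitely many of these values. So the nine couplings $\hbar,\varepsilon_a,\varepsilon'_a$ can be given independent generic values.

For $N=1$ we have $R^z(x)=\phi(z,x)$ and $K^z(x)=v(z,x|\nu)$, see (\ref{a3}). We may take $g=v(\kappa,\cdot\,|\nu)$ and $g'=v(\kappa',\cdot\,|\nu')$. Then $\sigma_w=w$, the $H_k$ are the operators of \cite{KH}, and (\ref{H1}) is the van Diejen Hamiltonian in the form used in \cite{KH,Ch1}.

\section{Shibukawa-Ueno operator and Felder's dynamical $R$-matrix}\label{sec5}

Felder's $R$-matrix does not satisfy the AYBE, but the operators (\ref{i2}) involve only one value $\hbar$ of the Planck constant. We use the AYBE on a larger spin space and pass to a quotient after this value has been fixed. A connection between the Shibukawa-Ueno operator and face weights goes back to \cite{Shib}.

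Let $E_{kl}$ be the matrix units, $a\in\mC^N$ and $a_{kl}=a_k-a_l$. In braid form the dynamical $R$-matrix is
\begin{equation}\label{Fel}
\check R(x,a)=\sum_kE_{kk}\otimes E_{kk}+\sum_{k\ne l}\Big(\frac{\phi(x,a_{kl})}{\phi(x,\hbar)}\,E_{kk}\otimes E_{ll}
+\frac{\phi(\hbar,a_{kl})}{\phi(x,\hbar)}\,E_{kl}\otimes E_{lk}\Big)\,.
\end{equation}
Let $\check R_i(x)$ act on $b_{\bf k}=b_{k_1}\otimes\dots\otimes b_{k_n}$ by (\ref{Fel}) in the factors $i,i+1$, with each $a_k$ replaced by $a_k-\hbar\,\#\{j<i:k_j=k\}$. Up to constant factors and the names of the parameters, (\ref{i2}) are then the face-type operators of \cite{KL1,KL2}.

\begin{theorem}\label{face}
For all $n$ and $N$, the operators (\ref{i2}) built from (\ref{Fel}) commute.
\end{theorem}
\begin{proof}
Take for the spin space the meromorphic functions of auxiliary variables $\xi_1,\dots,\xi_n$, with $P_{ij}$ and $J_i$ acting by permutations and sign changes. Consider the operators of \cite{SU,KH2}:
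\begin{equation}\label{SU}
R^z_{ij}(x)=\phi(z,\xi_i-\xi_j)-\phi(-x,\xi_i-\xi_j)P_{ij}\,,\qquad
K_i^z(x)=v(z,\xi_i)-v(-x,\xi_i)J_i\,.
\end{equation}
They satisfy (\ref{aybe}) and (\ref{four}) by \cite[Proposition 4.2]{MMZ}, with $q_i=-x_i$ there. The relations (\ref{skew})--(\ref{unit}) follow directly from (\ref{a2}) and (\ref{a4}). The constants in (\ref{unit}) are now the $\bar\nu_a$, which we choose nonzero. Relation (\ref{re}) is (\ref{bB}) for the case $N=1$ of Proposition \ref{matrix}, written in the variables $\xi_i$ with $\la=(x_1,x_2)$, $f=\phi(z,\cdot)$ and $g=v(w,\cdot)$. So the pair is admissible.

By Corollary \ref{typeA} with $K'=K$ and generic $\hbar,\kappa$, the operators (\ref{i2}) commute if $\check R_i$ is replaced by
\begin{equation}\label{SU2}
\check{\mathcal R}_i(x)=\frac{\phi(x,\xi_i-\xi_{i+1})+\phi(\hbar,\xi_{i+1}-\xi_i)P_{i,i+1}}{\phi(x,\hbar)}\,.
\end{equation}
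Let $a$ be generic. For ${\bf k}\in\{1,\dots,N\}^n$ put
$$
\xi_i({\bf k})=a_{k_i}-\hbar\,\#\{j<i:k_j=k_i\}\,,\qquad
d({\bf k})=\prod_{i<j,\ k_i\ne k_j}\phi\big(\hbar,\xi_i({\bf k})-\xi_j({\bf k})\big)\,.
$$
Let $\mathcal O$ be the space of meromorphic functions that are regular at all points obtained from the $\xi({\bf k})$ by permuting coordinates. The coordinates of each such point are distinct modulo $\Gamma$, so (\ref{SU2}) preserves $\mathcal O$. The map
$$
{\rm ev}:\mathcal O\to(\mC^N)^{\otimes n}\,,\qquad\psi\mapsto\sum_{\bf k}d({\bf k})\,\psi(\xi({\bf k}))\,b_{\bf k}
$$
is surjective, since the points $\xi({\bf k})$ are distinct and $d({\bf k})\ne0$.

We claim that ${\rm ev}\circ\check{\mathcal R}_i(x)=\check R_i(x)\circ{\rm ev}$. If $k_i=k_{i+1}$, then $\xi_i-\xi_{i+1}=\hbar$ at $\xi({\bf k})$. Since $\phi(\hbar,-\hbar)=0$, the operator (\ref{SU2}) does not change the value at this point. If $k_i\ne k_{i+1}$, exchanging them exchanges $\xi_i$ and $\xi_{i+1}$ and leaves the other coordinates unchanged. It multiplies $d$ by $\phi(\hbar,\xi_{i+1}-\xi_i)/\phi(\hbar,\xi_i-\xi_{i+1})$. The difference $\xi_i-\xi_{i+1}$ is the shifted value of $a_{k_ik_{i+1}}$. In both cases we obtain the entries of (\ref{Fel}), which proves the claim.

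For generic values of $x_1,\dots,x_n,\eta$, each coefficient of $[D_k,D_l]$ is a linear combination of products of the $\check R_i$. The same combination of the $\check{\mathcal R}_i$ vanishes on $\mathcal O$, so the coefficient is zero. The result extends to all $a$ and $\hbar$ as a meromorphic identity.
\end{proof}

Klabbers and Lamers \cite{KL2} prove that commutativity of these operators implies commutativity of the charges of the $q$-deformed Inozemtsev chain obtained by freezing. Theorem \ref{face} supplies this hypothesis.

\section{Classical limit}\label{sec6}

We return to the matrices of Section \ref{sec4}. The coefficients $H_{k,m}$ are meromorphic in $(x,\eta)$ and are regular at $\eta=0$ for generic $x$.

\begin{theorem}\label{classical}
At $\eta=0$ all coefficients $H_{k,m}$ are scalar functions. Moreover,
\begin{equation}\label{U1}
U_1\big|_{\eta=0}={\rm const}+2\sum_{a=0}^3\nu_a\nu'_a\prod_{j=1}^n\big(\wp(\hbar)-\wp(x_j+\om_a)\big)\,.
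\end{equation}
\end{theorem}
\begin{proof}
{\it The first Hamiltonian.} Put $\eta=0$ and let $E$ be $U_1$ minus the sum over $a$ in (\ref{U1}). It commutes with all $\sigma_w$. By Lemma \ref{liou} it suffices to show that $E$ is entire and has weight zero in every variable.

The matrix $B$ is the product of the factors $R^\hbar_{j1}(x_j-x_1)$, $J_1K^\kappa_1(-x_1)J_1$, $J_1R^\hbar_{1j}(-x_1-x_j)J_1$ and ${K'_1}^{\rho_1}(x_1)$, where $2\le j\le n$. Its weight in $x_j$ is $\hbar-\hbar=0$. Its weight in $x_1$ is $-2(n-1)\hbar-2\kappa+2\rho_1=0$.

As representatives of $W/W_1$ take $1,\ s_1,\ s_2s_1,\ \dots,\ s_1\cdots s_n\cdots s_1$. For $A\in\mA$ we have $\sigma_iA\sigma_i^{-1}=\sr_i^{-1}A\sr_i$. So the terms $\sigma_wB\sigma_w^{-1}$ of $U_1$ are the $2n$ cyclic rotations of the word for $B$ in (\ref{cyc}). Each is obtained by permuting the above factors cyclically and conjugating by $\hat w$. Hence $E$ has weight zero. Its only possible poles lie on the hyperplanes $2x_i\in\Gamma$ and $x_i\pm x_j\in\Gamma$, and on the latter they are simple.

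Repeated use of (\ref{chi}) in (\ref{M}) gives
\begin{equation}\label{resM}
\res_{x_1=\ga/2}M(x_1)=\nu(\ga)\,\be(-\ga_2\rho_1/N)\prod_{j=2}^n\big(\wp(\hbar)-\wp(x_j+\tfrac\ga2)\big)\,(T_\ga)_1\,.
\end{equation}
Only the terms with $w=1$ and $w=t_1$ are singular along $x_1=\om_a$. Their sum is $M(-x_1)\mathsf k'(x_1)+\mathsf k'(-x_1)M(x_1)$ with $\mathsf k'=J_1{K'_1}^{\rho_1}$. The matrix $J_1M$ has weight $2\rho_1$, so Lemma \ref{pole} shows that $E$ is regular along $x_1=\om_a$.

Write $\sigma_i=s_iF_i(\al_i)$ with a matrix function $F_i$ of one variable. Invariance means that $E(s_ix)=F_iE(x)F_i^{-1}$. For $i<n$ we have $F_i(0)=1$. So the residue of $E$ along $\al_i=0$ equals its own negative and vanishes. Further, $F_i$ is regular and invertible at a generic point of any hyperplane $\Pi$ not parallel to $\al_i=0$. Regularity of $E$ along such a $\Pi$ therefore implies regularity along $s_i\Pi$. In this way we reach all hyperplanes $x_i=\pm x_j$ and $x_i=\om_a$, and (\ref{weight}) covers their lattice translates. This proves (\ref{U1}).

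{\it The higher Hamiltonians.} We use induction on $n$. By (\ref{Hk}) and the induction hypothesis, $H_{k,m}$ is scalar at $\eta=0$ for $m\ne0$. The coefficient of $S_1$ in $[H_1,H_k]=0$ reads
$$
\sum_{m+m'=e_1}\Big(H_{1,m}(x)H_{k,m'}(x+\eta m)-H_{k,m'}(x)H_{1,m}(x+\eta m')\Big)=0\,.
$$
Consider the first order in $\eta$. A summand with $m'\ne0$ contributes a scalar, since both of its factors are scalar at $\eta=0$. The summand with $m'=0$ contributes $V_1\partial_1U_k$, since $H_{1,e_1}=V_1$ is scalar for all $\eta$. Let $E$ now denote the traceless part of $U_k|_{\eta=0}$. We have shown that it does not depend on $x_1$.

The matrix $E$ commutes with all $\sigma_w$. By (\ref{cyc}) it commutes with $t_1M(x_1)$, and hence with $M(x_1)$. By (\ref{resM}) it commutes with all $(T_\ga)_1$, so it acts trivially on the first spin.

Suppose that $E$ is independent of $x_i$ and trivial on the $i$-th spin, where $i<n$. Write $E=\sum_{\ga\in\Gamma/N\Gamma}(T_\ga)_{i+1}E_\ga(x_{i+1})$, suppressing the other variables. Invariance under $\sigma_i$ means that $R^\hbar_{i,i+1}E=(\hat s_iE\hat s_i)R^\hbar_{i,i+1}$. Taking the trace over the spin $i+1$, we get from (\ref{BB})
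$$
\varphi^\hbar_\ga(x_i-x_{i+1})\,E_\ga(x_{i+1})=\varphi^\hbar_0(x_i-x_{i+1})\,E_\ga(x_i)\,.
$$
For $\ga=0$ this says that $E_0$ is independent of $x_{i+1}$. For $\ga\notin N\Gamma$ put $x_{i+1}=x_i+(\hbar+\ga)/N$. There $\varphi^\hbar_\ga$ vanishes, while $\varphi^\hbar_0$ is finite and nonzero. So $E_\ga=0$. Thus $E$ is independent of $x_{i+1}$ and trivial on the spin $i+1$. Continuing up to $i+1=n$, we find that $E$ is scalar. Being traceless, it is zero.
\end{proof}

\section{Concluding remarks: open $q$-deformed long-range XYZ chain}\label{sec7}

Theorem \ref{classical} allows us to apply the freezing procedure of \cite{P}, in the form developed in \cite{Ch2,LRS,KL2}. Expand the symbol of $H_k$:
\begin{equation}\label{symb}
\sum_mH_{k,m}(x)\,e^{m\cdot p}=h_k(x,p)+\eta\,\mH_k(x,p)+O(\eta^2)\,.
\end{equation}
The functions $h_k$ are scalar, and $h_1$ is the classical van Diejen Hamiltonian:
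$$
h_1=\sum_i\big(V_i^+e^{p_i}+V_i^-e^{-p_i}\big)+U_1\big|_{\eta=0}\,,\qquad
V_i^\pm=g(\pm x_i)g'(\pm x_i)\prod_{j\ne i}f(\pm x_i-x_j)f(\pm x_i+x_j)\,.
$$
By an {\it equilibrium} we mean a common critical point of $h_1,\dots,h_n$ at which the coefficients $H_{k,m}$ are regular for $\eta=0$.

\begin{corollary}\label{chain}
The functions $h_k$ Poisson commute. At every equilibrium the matrices $\mH_1,\dots,\mH_n\in\Mat^{\otimes n}$ commute.
\end{corollary}
\begin{proof}
The product of two operators with symbols $F$ and $G$ has the symbol $FG+\eta\sum_i\partial_{p_i}F\,\partial_{x_i}G+\dots$. The first order of (\ref{HH}) is $\{h_k,h_l\}=0$. The second order says that
$$
[\mH_k,\mH_l]+\{h_k,\mH_l\}+\{\mH_k,h_l\}
$$
is scalar. At an equilibrium the Poisson brackets vanish. A scalar commutator of finite matrices has zero trace and is therefore zero.
\end{proof}

\begin{proposition}
Let $\tau$ and $\hbar$ be purely imaginary. Let $\nu_a,\nu'_a$ be real, with $(-1)^n\nu_a\nu'_a>0$ for $a=0,1$. Let $c(\kappa)$ and $c'$ be real and such that both functions (\ref{gg}) are negative for $0<x<\frac12$. Then there is an equilibrium with $\frac12>x_1>\dots>x_n>0$.
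\end{proposition}
\begin{proof}
On this simplex the $R$- and $K$-matrices and the functions $f^{\pm1}$, $g^{\pm1}$, ${g'}^{\pm1}$ are regular. Also $V_i^+V_i^->0$, because $\wp(x)\ge\wp(\frac12)>\wp(\hbar)$ for real $x$. Introduce new momenta by $V_i^+e^{p_i}=\sqrt{V_i^+V_i^-}\,e^{\ti p_i}$. This change is canonical, since $\partial_j\log(V_i^+/V_i^-)$ is symmetric in $i,j$. At $\eta=0$, formula (\ref{Hk}) gives $H_{k,m}=H_{k,-m}\prod_i(V_i^+/V_i^-)^{m_i}$. Hence every $h_k$ is even in $\ti p$, and
$$
h_1=2\sum_i\sqrt{V_i^+V_i^-}\,\cosh\ti p_i+U_1\big|_{\eta=0}\,.
$$
Put $\ti p=0$ and omit the constant in (\ref{U1}). The resulting function of $x$ is real. The terms of (\ref{U1}) with $a=2,3$ are bounded, and all other terms are positive. The first sum tends to infinity when $x_i-x_{i+1}\to0$. The terms with $a=0$ and $a=1$ do so when $x_n\to0$ and $x_1\to\frac12$. So the function has a minimum at an interior point $x^*$.

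At $(x^*,\ti p=0)$ we have $dh_1=0$ and $\partial_{\ti p_i}h_k=0$. Differentiating $\{h_1,h_k\}=0$ in $\ti p_i$ at this point gives $\sqrt{V_i^+V_i^-}\,\partial_{x_i}h_k=0$.
\end{proof}

For $N=2$ the commuting charges $\mH_k$ are built from Baxter's eight-vertex $R$-matrix and two boundary matrices. We have not studied their independence or their spectrum, nor the self-adjointness of the operators $H_k$.

\subsection*{Main notations}

{\small
\noindent $n$, $N$ -- number of particles and dimension of one spin;

\noindent $\hbar$, $\eta$ -- pair coupling and step of the shifts $S_i$;

\noindent $f$, $g$, $g'$ -- the function $\phi(\hbar,\cdot)$ and the boundary functions (\ref{i3}), (\ref{gg}); $\nm{f(x)}=f(x)f(-x)$;

\noindent $s_{ij},t_i$ and $P_{ij},J_i$ -- action of $W$ on positions and on spins; a hat means both actions;

\noindent $r_{ij}$, $\ti r_{ij}$, $y_i$ -- the operators (\ref{ry});

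\noindent $\sigma_w$ -- action of $W$ twisted by $R$- and $K$-matrices (\ref{sig});

\noindent $\rho$, $\varpi_k$, $W_k$ -- the vector (\ref{rho}), the vector $e_1+\dots+e_k$, and the stabilizer of $\varpi_k$;

\noindent $\Phi_w(\la)$, $Y^m$ -- the products (\ref{Phi}) and the Cherednik operators $\Phi_{S^m}(\rho)$;

\noindent $D_k$, $H_k$ -- spin Ruijsenaars operators (\ref{i2}) and spin van Diejen operators (\ref{H});

\noindent $h_k$, $\mH_k$ -- classical Hamiltonians and spin chain charges (\ref{symb}).
}

\section{Appendix: elliptic functions}
\def\theequation{A.\arabic{equation}}

Let ${\rm Im}\,\tau>0$ and let $\vth(x)$ be the odd Jacobi theta function, whose zeros form the lattice $\Gamma=\mZ+\tau\mZ$. The Kronecker function is
\begin{equation}\label{a1}
\phi(z,x)=\phi(x,z)=\frac{\vth'(0)\vth(z+x)}{\vth(z)\vth(x)}\,.
\end{equation}
It has residue $1$ at $x=0$, is $1$-periodic in $x$, and is multiplied by $e^{-2\pi\imath z}$ under $x\mapsto x+\tau$. It satisfies
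\begin{equation}\label{a2}
\phi(-z,-x)=-\phi(z,x)\,,\qquad\phi(z,x)\phi(z,-x)=\wp(z)-\wp(x)\,.
\end{equation}
With the half-periods $\om_0=0$, $\om_1=\frac12$, $\om_2=\frac{1+\tau}2$, $\om_3=\frac\tau2$, put
\begin{equation}\label{a3}
v(z,x)=v(z,x|\nu)=\sum_{a=0}^3\nu_a\,e^{4\pi\imath z\partial_\tau\om_a}\phi(2z,x+\om_a)\,.
\end{equation}
Then, see \cite[Section 3.1]{MMZ},
\begin{equation}\label{a4}
v(-z,-x)=-v(z,x)\,,\qquad v(z,x)v(z,-x)=\sum_{a=0}^3\big(\bar\nu_a^2\wp(z+\om_a)-\nu_a^2\wp(x+\om_a)\big)\,,
\end{equation}
where $\bar\nu_0=\frac12(\nu_0+\nu_1+\nu_2+\nu_3)$ and $\bar\nu_a=\nu_0+\nu_a-\bar\nu_0$ for $a=1,2,3$.

\begin{small}
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BB} R.J. Baxter, {\it Partition function of the eight-vertex lattice model}, Ann. Phys. 70 (1972) 193--228.

A.A. Belavin, {\it Dynamical symmetry of integrable quantum systems}, Nucl. Phys. B 180 (1981) 189--200.

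\bibitem{BjB} A. Bj\"orner, F. Brenti, {\it Combinatorics of Coxeter groups}, Springer (2005).

\bibitem{Ch1} O. Chalykh, {\it Quantum Lax pairs via Dunkl and Cherednik operators}, Commun. Math. Phys. 369 (2019) 261--316; arXiv:1804.01766.

\bibitem{Ch2} O. Chalykh, {\it Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem{ChM} O. Chalykh, M. Matushko, {\it R-matrix Dunkl operators and spin Calogero--Moser system}, arXiv:2509.18989.

\bibitem{Cher} I. Cherednik, {\it Difference-elliptic operators and root systems}, Int. Math. Res. Not. (1995), no. 1, 43--58.

\bibitem{vD} J.F. van Diejen, {\it Integrability of difference Calogero--Moser systems}, J. Math. Phys. 35 (1994) 2983--3004.

\bibitem{Fel} G. Felder, {\it Elliptic quantum groups}, arXiv:hep-th/9412207.

\bibitem{FK} S. Fomin, A.N. Kirillov, {\it Quadratic algebras, Dunkl elements, and Schubert calculus}, Progr. Math. 172 (1999) 147--182.

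\bibitem{IK} T. Inami, H. Konno, {\it Integrable XYZ spin chain with boundaries}, J. Phys. A 27 (1994) L913--L918.

\bibitem{Kir} A.N. Kirillov, {\it On some quadratic algebras I $\frac12$}, SIGMA 12 (2016) 002; arXiv:1502.00426.

\bibitem{KL1} R. Klabbers, J. Lamers, {\it The deformed Inozemtsev spin chain}, SciPost Phys. 17 (2024) 155; arXiv:2306.13066.

\bibitem{KL2} R. Klabbers, J. Lamers, {\it Modular families of elliptic long-range spin chains from freezing}, arXiv:2507.13104.

\bibitem{KH} Y. Komori, K. Hikami, {\it Quantum integrability of the generalized elliptic Ruijsenaars models}, J. Phys. A 30 (1997) 4341.

Y. Komori, K. Hikami, {\it Conserved operators of the generalized elliptic Ruijsenaars models}, J. Math. Phys. 39 (1998) 6175--6190.

\bibitem{KH2} Y. Komori, K. Hikami, {\it Elliptic K-matrix associated with Belavin's symmetric R-matrix}, Nucl. Phys. B 494 (1997) 687--701.

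\bibitem{LPS} J. Lamers, V. Pasquier, D. Serban, {\it Spin-Ruijsenaars, q-deformed Haldane--Shastry and Macdonald polynomials}, Commun. Math. Phys. 393 (2022) 61--150; arXiv:2004.13210.

\bibitem{LOZ} A. Levin, M. Olshanetsky, A. Zotov, {\it Planck constant as spectral parameter in integrable systems and KZB equations}, JHEP 10 (2014) 109; arXiv:1408.6246.

\bibitem{LRS} A. Liashyk, N. Reshetikhin, I. Sechin, {\it Quantum integrable systems on a classical integrable background}, arXiv:2405.17865.

\bibitem{MMZ} M. Matushko, A. Mostovskii, A. Zotov, {\it R-matrix valued Lax pair for elliptic Calogero-Inozemtsev system and associative Yang-Baxter equations of ${\rm BC}_n$ type}, arXiv:2503.22659.

\bibitem{MMZ2} M. Matushko, A. Mostovskii, A. Zotov, {\it Matrix representations of ${\rm BC}_n$ associative Yang--Baxter equations and related long-range spin chains}, arXiv:2610.33913.

\bibitem{MZ1} M. Matushko, A. Zotov, {\it Anisotropic spin generalization of elliptic Macdonald--Ruijsenaars operators and R-matrix identities}, Ann. Henri Poincar\'e 24 (2023) 3373--3419; arXiv:2201.05944.

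\bibitem{MZ2} M. Matushko, A. Zotov, {\it Elliptic generalisation of integrable q-deformed anisotropic Haldane--Shastry long-range spin chain}, Nonlinearity 36 (2023) 319--353; arXiv:2202.01177.

\bibitem{Pol} A. Polishchuk, {\it Classical Yang--Baxter equation and the $A_\infty$-constraint}, Adv. Math. 168 (2002) 56--95; arXiv:math/0008156.

\bibitem{P} A.P. Polychronakos, {\it Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. 70 (1993) 2329--2331.

\bibitem{Ruij} S.N.M. Ruijsenaars, {\it Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Commun. Math. Phys. 110 (1987) 191--213.

\bibitem{Shib} Y. Shibukawa, {\it Vertex-IRF correspondence and factorized L-operators for an elliptic R-operator}, Commun. Math. Phys. 172 (1995) 661--677.

\bibitem{SU} Y. Shibukawa, K. Ueno, {\it Completely $\mZ$ symmetric R matrix}, Lett. Math. Phys. 25 (1992) 239--248.

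\end{thebibliography}
\end{small}

\end{document}
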